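# Completeness and ordinal strength of ghost signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem on ghost signals says that a verified concurrent program has no infinite run in which every unfinished thread keeps taking steps. We strengthen it to an equivalence. After adding rules for a shared invariant and for pending lock requests, a program is provable if and only if it cannot crash, cannot deadlock, and terminates under strong fairness. Threads and locks may be created without bound. We also give an ordinal bound on what the method can prove, which is exact in natural cases. Finally, the unextended logic is complete for monitor programs but incomplete with two mutexes.

## 1. Introduction

We use the language of Reinhard's thesis [1], recalled in §2. An unfinished (*live*) thread is *enabled* if it can step, *blocked* if it is about to acquire a held mutex, and *crashed* otherwise.

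An infinite run is *impartial* if every thread that stays live takes infinitely many steps. This is the fairness notion of [1]. A run is *strongly fair* if every thread that is enabled infinitely often takes infinitely many steps. Impartial runs are strongly fair.

A closed program, started on the empty heap, is **correct** if no thread ever crashes, it never deadlocks, and it has no infinite strongly fair run.

A *round* is a nonempty finite run in which every thread live at its start takes a step. A program c has no infinite impartial run exactly when "reachable in one round" is well-founded on its reachable configurations. In that case its **rank** ρ(c) is the ordinal rank of the initial configuration.

### Previous results

Reinhard and Jacobs [1, 2] prove that a program verified with ghost signals has no infinite impartial run. Their most general system, which we call GS, is in the appendix "Ghost Signals: Generalised Logic" of [1]. The theorem does not cover runs in which a thread stays blocked. It gives no bound and has no converse.

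TaDA Live [3], Fairis [4], Sassy [5], Lilo [6] and Lawyer [7] treat richer languages and specifications. They come with soundness theorems. To our knowledge, none has a completeness theorem.

Hostert et al. [8] prove completeness of several Iris-based logics. To our knowledge their results do not cover fair termination. Iris's total correctness requires termination under every scheduler, which excludes busy waiting.

Complete methods for fair termination of a whole transition system are classical [9, 10, 11], and explicit fair schedulers exist for dynamic thread creation [12]. These methods are not subject to the restrictions of GS. In GS, a thread takes on obligations only by its own actions, passes them on only when forking, and cannot give fuel earned by waiting to concurrent threads.

### New results

GS⁺ is GS with the standard rule for a shared invariant and new rules for *tickets*, which represent pending lock requests.

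**Theorem 1.** A closed program is provable in GS⁺ if and only if it is correct. One level always suffices.

The "only if" direction extends the theorem of [1] to a larger logic and a weaker fairness assumption. The "if" direction is, to our knowledge, the first completeness theorem for a separation logic for fair termination. It uses no prophecy variables.

**Theorem 2.** Let Λ, D ≥ 1 be ordinals.

- **(a)** Suppose c is provable without tickets, for instance in GS, with levels of height Λ and degrees of height D. Then ρ(c) < ω^(D·(Λ+1)). If Λ = 1, then ρ(c) < ω^D.
- **(b)** Suppose c is correct, uses no built-in mutexes, and ρ(c) < ω^D. Then c is provable in GS⁺ without tickets, with one level and degrees below 3+D.

For correct programs without built-in mutexes this gives two exact characterisations:

- For infinite D, c is provable with one level and degrees below D if and only if ρ(c) < ω^D.
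- c is provable with finitely many levels and degrees if and only if ρ(c) < ω^ω.

**Theorem 3.** GS itself proves every correct monitor program (defined in §7). It fails to prove a certain correct, race-free, finite-state program with two mutexes that are never nested.

As in [1], assertions are infinitary and entailment is semantic, so completeness is relative to the assertion logic. All results concern closed programs.

## 2. Language and logic

### Language

Commands c and primitives a are

    c ::= e | let x := c in c | if c then c | while c | fork c | a
    a ::= cons(e) | [e] | [e] := e | new_mutex | acquire e | release e

Here `while c` is the `while c do skip` of [1], and `c; c′` abbreviates a let. Values form a countable set containing (), Booleans, integers and infinitely many locations. A closed expression is identified with its value if it has one.

A heap maps finitely many locations to values or to the marks *free* and *held*. Allocation picks any fresh location. Acquire turns free into held, and release does the reverse.

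Evaluation contexts E descend into the first argument of let and if. The command `while c` steps to `if* c then while c`, where if* is a marked if. The step from `if* true then while c` is called *charged*. Forks, writes, acquires, releases and conditionals with a false guard return (). A thread whose command is a value finishes in one more step.

### Assertions

We restate GS in lighter notation and make three conventions explicit: assertions are upward closed, view shifts admit framing and arbitrary disjunction, and invariants do not mention phase or obs.

Fix well-founded orders of *levels* λ and *degrees* γ. *Phases* σ, τ are binary words, with prefix order ⊑ and empty word ε.

A *signal* is a pair (i,λ), where i is an identifier. A *mutex* is a pair (ℓ,λ), where ℓ is a location. A *ticket for ℓ* is a pair (i,ℓ); tickets occur only in GS⁺. All three can be obligations. For a bag O of obligations, λ < O means that every member is a signal or mutex of level above λ.

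The *chunks* are:

- ℓ↦w, and ghost cells g↦u holding arbitrary finite data;
- sig(s,b), for a signal or ticket s and a Boolean b;
- mutex(m,P) and locked(m,P,f), where P is a lock invariant and f a fraction;
- phase(τ), obs(O), iteration permissions it(σ,γ), and wait permissions wp(σ,i,γ).

Our ℓ↦free is the uninit(ℓ) of [1]. A *logical heap* assigns nonnegative rational amounts to finitely many chunks, with integer amounts in the last group. The assertion [f]χ says that at least f of χ is present, and χ means [1]χ. Assertions are built from these using ∗ and infinitary ∧ and ∨.

A logical heap *fits* a heap h if it describes no location outside h and describes each ℓ in h in exactly one of these ways:

- by ℓ↦h(ℓ);
- by mutex((ℓ,λ),P), with h(ℓ) = free;
- by locked((ℓ,λ),P,f) and amount 1−f of mutex((ℓ,λ),P), with h(ℓ) = held.

In addition, each ghost cell has at most one ↦ chunk and each identifier at most one sig chunk, of amount 1. In the last two cases above, the mutex is *initialised*. Entailment ⊨ ranges over logical heaps that lie below one fitting some heap.

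### Rules of GS

The relation ⇛ contains ⊨ and is closed under transitivity, framing and disjunction on the left. Its axioms are:

- **New.** obs(O) ⇛ ∃i. obs(O+(i,λ)) ∗ sig((i,λ),false).
- **Set.** obs(O+s) ∗ sig(s,b) ⇛ obs(O) ∗ sig(s,true).
- **Lower.** it(σ,γ) ⇛ any finite number of copies of it(σ,γ′), if γ′ < γ.
- **Buy.** it(σ,γ) ⇛ wp(σ,i,γ′), if γ′ < γ.
- **Specialise.** The phase of a permission may be extended.
- **Wait.** R ⇛ R ∗ it(τ,γ), where R = phase(τ) ∗ obs(O) ∗ wp(σ,i,γ) ∗ sig((i,λ),false), σ ⊑ τ and λ < O.
- **Init.** ℓ↦free ∗ P ⇛ mutex((ℓ,λ),P).
- **Ghost.** true ⇛ ∃g. g↦u, and g↦u ⇛ g↦u′.

Postconditions depend on the result r. In rules for commands returning (), the conclusion also asserts r = ().

The structural rules are frame, consequence using ⇛, and arbitrary disjunction of preconditions. Also, if the precondition entails phase(τ), one may conjoin ∃τ′⊒τ. phase(τ′) to the postcondition. The remaining rules are:

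- **Val.** {B(v)} v {B}.
- **Let.** From {A} c {C} and all {C(v)} c′[v/x] {B}, infer {A} let x := c in c′ {B}.
- **If.** From {A} c {(r=true ∗ C) ∨ (r=false ∗ B(()))} and {C} c′ {B}, infer {A} if c then c′ {B}.
- **While.** From {I} c {(r=true ∗ I⁺) ∨ (r=false ∗ C)}, infer {I} while c {C}. Here I⁺ = ∃τ, σ⊑τ, γ. (I ∧ phase(τ)) ∗ it(σ,γ).
- **Fork.** From {phase(τ1) ∗ obs(O′) ∗ A} c {obs(∅)}, infer {phase(τ) ∗ obs(O+O′) ∗ A} fork c {phase(τ0) ∗ obs(O)}.
- **Heap axioms.** {true} cons(v) {r↦v}; {true} new_mutex {r↦free}; {[f]ℓ↦v} [ℓ] {r=v ∗ [f]ℓ↦v}; {ℓ↦v} [ℓ]:=v′ {ℓ↦v′}.
- **Acquire.** If m = (ℓ,λ) and λ < O, then {obs(O) ∗ [f]mutex(m,P)} acquire ℓ {obs(O+m) ∗ locked(m,P,f) ∗ P}.
- **Release.** If m = (ℓ,λ) and obs(O) ∗ A ⇛ P ∗ B, then {obs(O+m) ∗ locked(m,P,f) ∗ A} release ℓ {[f]mutex(m,P) ∗ B}.

### Additions in GS⁺

Derivations are relative to a shared invariant J. The first rule is standard [14].

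- **Inv.** Suppose J ∗ A ⇛ ⋁ₖ Pₖ ∗ Cₖ, each {Pₖ} a {Qₖ} is a heap axiom, and Qₖ(v) ∗ Cₖ ⇛ J ∗ B(v) for all k and v. Then {A} a {B}.

We also add the heap axiom {ℓ↦held} release ℓ {ℓ↦free} and the view shift

- **Poll.** R ⇛ R ∗ it(σ,γ), where R = wp(σ,i,γ) ∗ sig((i,ℓ),false) ∗ ℓ↦free.

Write ⇛_ℓ for ⇛ with New also allowed to create tickets for ℓ. Let Live assert either sig(s,false) for some signal s, or sig(t,false) ∗ ℓ↦free for some ℓ and some ticket t for ℓ.

- **Request.** Infer {A} acquire ℓ {B} from the following, where t ranges over tickets for ℓ:
  1. J ∗ A ⇛_ℓ ⋁ₜ J ∗ obs({t}) ∗ Aₜ;
  2. J ∗ Aₜ ⊨ (ℓ↦free ∗ sig(t,false) ∗ Cₜ) ∨ (ℓ↦held ∧ Live);
  3. ℓ↦held ∗ obs(∅) ∗ Cₜ ⇛ J ∗ B.

A program c is *provable* if, for some levels, degrees and finite product Π of iteration permissions of phase ε,

phase(ε) ∗ obs(∅) ∗ Π ⇛ ⋁ₖ Jₖ ∗ Aₖ,

and each {Aₖ} c {obs(∅)} is derivable with invariant Jₖ. For GS, take Jₖ = true.

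## 3. Annotated runs

A *state* consists of a configuration and logical heaps H_θ for each thread created so far, H_m for each initialised mutex, and H_J. Their sum is Σ. We require:

- **S1.** Σ fits the heap.
- **S2.** Each H_θ has exactly one phase chunk and one obs chunk. The other heaps have neither.
- **S3.** The obs chunks together list exactly the unset signals, unset tickets and held initialised mutexes, once each.
- **S4.** Finished threads have no obligations. The holder of a ticket for ℓ is about to execute acquire ℓ.

A state is *closed* if H_J satisfies J and, for each free initialised mutex m, H_m satisfies its invariant.

A *move* of θ applies a view-shift axiom to H_θ, choosing fresh names where needed. Init transfers resources satisfying P to H_m. A thread about to acquire ℓ may create tickets for ℓ. A thread may deposit chunks in the mutex it has just released and, in GS⁺, exchange chunks with H_J. Phase and obs chunks are never transferred.

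An *annotated step* is a real step with the change of chunks displayed in its rule. In particular:

- A charged step *burns* one iteration permission whose phase is a prefix of the thread's phase.
- Fork splits the thread's resources and obligations and extends its phase.
- Acquiring an initialised mutex requires λ < O and transfers H_m to the thread.
- Acquiring any other mutex requires a ticket as the only obligation, and sets and discharges it.
- Finishing requires obs(∅).

Moves and annotated steps preserve S1–S4.

**Lemma 1.** If c is provable, every finite run of c can be annotated, compatibly with taking prefixes. Each step is accompanied by finitely many moves of the stepping thread and of any thread it creates. At the end of each annotated run:

- **R1.** No thread has crashed.
- **R2.** If a thread with obligations O is blocked on ℓ, then either ℓ is an initialised mutex of level λ < O, or O is a single ticket and Σ ⊨ Live.

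The annotation uses H_J or tickets only if the proof uses the corresponding rules.

*Proof.* We use a standard coinductive argument, allowing only the kinds of moves and steps that occur in the proof.

Let B map values to sets of logical heaps. Let Ready be the greatest family such that Ready(v,B) = B(v) and, for a non-value d, H ∈ Ready(d,B) implies the following. In every closed state where a thread θ has heap H and command E[d], R1 and R2 hold for θ, and:

- **R3.** Each step of θ, to E[d′], can be annotated and accompanied by moves so that the resulting state is closed, θ's heap is in Ready(d′,B), and any new thread d″ has its heap in Ready(d″,obs(∅)).

Let Safe(d,B) consist of the heaps from which, in every such state, finitely many moves of θ reach a closed state with its heap in Ready(d,B). Both families are monotone in B.

For a logical heap F, put A+F = {H+F : H ⊨ A}. We show by induction on derivations that {A} d {B} implies A+F ⊆ Safe(d,B+F) for every F. Two facts are used.

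(i) If A ⇛ A′, moves turn a thread heap in A+F into one in A′+F. This holds in any state, and the moves change no other heap except to establish new lock invariants. The proof is an induction on ⇛. The same holds for ⇛_ℓ when the thread is about to acquire ℓ.

(ii) For every evaluation context K, possibly empty,

Safe(d, v ↦ Safe(K[v],B)) ⊆ Safe(K[d],B).

Indeed, for non-values d, adding Ready(d, v ↦ Safe(K[v],B)) to Ready(K[d],B) preserves R1–R3. When a step turns d into a value, append the moves supplied by Safe.

Now consider the rules.

- *Structural rules.* Frame follows by enlarging F, consequence from (i) and (ii), and disjunction is immediate. The phase rule follows by coinduction, since F then has no phase chunk and phases only grow.
- *Val, Let, If.* Use (ii) and the one administrative step, if any.
- *Fork.* Split the heap and perform the moves supplied by the premise for the child.
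- *Heap axioms and Acquire.* S1 gives R1 and the displayed result. For Acquire, the side condition gives R2 and closedness supplies P.
- *Release.* Step, apply (i), and deposit resources satisfying P.
- *While.* Let B′ be the premise's postcondition. Add I+F to Ready(while c, C+F). For every d, add Ready(d,B′+F) to Ready(if* d then while c, C+F). The enlarged family satisfies R1–R3: unfolding is followed by the moves supplied by the premise, a true guard supplies a permission to burn and restores I+F, and a false guard gives C+F.
- *Inv.* Take H_J, apply (i), step, apply (i) again, and return resources satisfying J.
- *Request.* Premise 1 leads to a closed state with thread heap in (obs({t}) ∗ Aₜ)+F. Such a heap is Ready: in any closed state, premise 2 and S1 give R1 and R2, and premise 3 gives R3.

Invariants do not mention phase or obs, so these chunks can always stay with the thread.

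Finally, perform the initial view shift, fill H_J, perform the moves supplied by Safe, and apply R3 repeatedly. A Ready thread whose command is a value has no obligations and may finish. ∎

## 4. Soundness

A *lineage* follows the initial thread and, at each fork it performs, continues with either the parent or the child. Its phases form a chain. Distinct threads have incomparable phases at any one time. Each obligation travels along one lineage until it is discharged.

**Lemma 2.** There is an N, depending only on c, such that any N consecutive steps of a lineage include a charged step.

*Proof.* Give expressions size 1 and primitives size 2. Let the size of a let, if or fork be one plus the sizes of its subcommands. Put |if* d then d′| = |d|+1 and |while d| = |d|+2.

Along a lineage, every uncharged step other than finishing decreases the size. A charged step restores the command that the thread had before the matching unfolding. So sizes never exceed |c|, and N = |c|+1 works. ∎

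The next lemma and the minimal-level argument after it adapt those of [1, 2].

**Lemma 3.** Suppose that in an annotated run each ticket is polled finitely often, and a lineage waits finitely often for each signal. Then the lineage takes finitely many steps.

*Proof.* Treat permissions as individual objects, which keep their identity under Specialise. Make each a child of the permission that produced it. This gives a forest with finitely many roots.

Call a permission *relevant* if its phase at creation is a prefix of some phase of the lineage. Parents of relevant permissions are relevant. A relevant permission created by Wait was created by the lineage itself, since its creator's phase is comparable with the lineage's phase at that time.

Identifiers are never reused. Hence, by the hypotheses, the relevant forest is finitely branching. Along a branch, degrees never increase and drop at least every second generation. By König's lemma the relevant forest is finite. Every permission burned by the lineage is relevant, so Lemma 2 applies. ∎

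**Proof of Theorem 1, "only if".** R1 excludes crashes.

Suppose some thread is live and all live threads are blocked. By S4, no unset ticket has a free mutex. So by R2 and S3, some signal or mutex obligation is outstanding. Choose one of minimal level. Its holder is blocked and must satisfy the first case of R2. This gives a held mutex of lower level, a contradiction.

Now annotate an infinite strongly fair run. Whenever a ticket is polled, its holder is enabled, and the holder's next step sets the ticket. By strong fairness, each ticket is polled finitely often.

We claim that every signal or mutex obligation is eventually discharged. Otherwise choose one of minimal level λ that is not, and consider the lineage carrying it. From then on, this lineage waits only for signals of level below λ, each of which is eventually set. By Lemma 3 it takes finitely many steps.

Its last thread is live and has not crashed. By strong fairness, that thread is eventually blocked forever. By R2, it is blocked on an initialised mutex of level below λ. That mutex obligation is never discharged, contradicting minimality.

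So every signal is waited for finitely often, and by Lemma 3 every lineage takes finitely many steps. But the steps of the run form an infinite binary tree under program order. König's lemma gives an infinite lineage, a contradiction. ∎

## 5. Completeness

Fix a correct program c. We record its execution in the invariant, in the tradition of [13] (see also [8]). We measure progress by a stack of ranks, as in [9, 11]. The main task is to pay for that stack using only the moves of the running thread.

### 5.1 A queue of jobs

Call a step *local* if it is not a primitive. Local steps are deterministic and independent of the heap.

Given a closed command d, run d and its descendants by local steps until each has finished or has the form E[a]. Call d *tame* if this takes finitely many steps without getting stuck. In that case let cost(d) be the number of steps and jobs(d) the list of resulting commands. At a fork, list the parent's jobs before the child's.

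Every thread of a reachable configuration is tame. A crash is excluded. If infinitely many local steps were available, always scheduling the enabled thread that has waited longest would give an infinite strongly fair run.

A *node* x = (h,q) consists of a heap and a finite queue of *jobs*. A job is a command E[a] marked *ordinary* or *request*. A request for ℓ is *blocked* if h(ℓ) = held. All other jobs are enabled.

A transition removes any enabled job and appends new jobs to the queue:

- For an ordinary job E[a] with a not an acquire, perform a with result v and append jobs(E[v]), marked ordinary.
- For an ordinary job E[acquire ℓ], append the same command marked as a request.
- For a request E[acquire ℓ], perform the acquire and append jobs(E[()]), marked ordinary.

We consider only nodes reachable from x₀ = (∅, jobs(c)). They represent reachable configurations, so correctness gives:

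- **F1.** Every nonempty queue contains an enabled job.
- **F2.** There is no infinite path on which every job is eventually executed or eventually blocked forever.

For F2, note that only finitely many transitions of the second kind can occur consecutively. Such a path would therefore expand to an infinite strongly fair run.

### 5.2 Ranks

A *position* is a pair (x,k) such that the first k jobs of x are blocked. Its *helper* is job k+1, which exists by F1 unless the queue is empty.

Consider a finite path from x to y at all of whose nodes these k jobs are blocked. Put

- (x,k) ▷ (y,k) if its last transition executes the helper;
- (x,k) ▷ (y,k+1) if it does not execute the helper and the helper is blocked in y. Here the path may be empty.

**Lemma 4.** There is no infinite ▷-chain.

*Proof.* Concatenate the paths of such a chain. The result is infinite, since each empty path increases k, which is bounded by the length of the current queue.

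Consider a job at place p > k. While it is not executed, each link of the chain decreases p−k. So the job is eventually executed or comes to lie among the first k jobs, after which it is blocked forever. This contradicts F2. ∎

Let r(x,k) be the ordinal rank for ▷. It is countable, because there are countably many nodes. For positions, the definition gives:

- **P1.** r(x,k+1) < r(x,k).
- **P2.** If x → x′ and the first k jobs of x remain blocked, then r(x′,k) ≤ r(x,k). The inequality is strict if the transition executes the helper.

### 5.3 Paying for a transition

We use the single level 0. Each ordinary job will have an unset signal, and each request an unset ticket. Write 2α for the ordinal product 2·α, so that β < α implies 2β+1 < 2α.

Let k(x) be the number of blocked jobs at the front of the queue. If the queue is nonempty, a *pool for x* consists of these permissions, all of phase ε:

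- for each i ≤ k(x), a wait permission for job i+1 of degree 2αᵢ+1, where αᵢ ≥ r(x,i);
- one iteration permission, the *reserve*, of the same degree as the last of these wait permissions.

If the queue is empty, so is the pool. Call an iteration permission *usable* by a thread if its phase is a prefix of the thread's phase.

**Lemma 5.** Let x → x′ and n ∈ ℕ. Suppose the executing thread has no obligations and owns a pool for x, the heap of x′, and the sig chunks of the surviving jobs. Then it can create signals or tickets for the new jobs, and obtain both a pool for x′ and n usable iteration permissions.

*Proof.* Let k = k(x) and k′ = k(x′). The executed job is not among the first k. By P2, the wait permission with index i ≤ min(k,k′) remains adequate unless job i+1 was executed. We discard unneeded permissions.

*Case k′ < k.* Job k′+1 is a request whose mutex is now free. Poll it twice. One result is the new reserve. Lower the other to n permissions.

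*Case k′ = k, and job k+1 was not executed.* That job is enabled in x′. If it is a request, Poll it. If it is ordinary, Wait for it before creating any new obligation. Lower the result to n permissions. The pool is unchanged.

*Remaining cases.* New wait permissions are needed for k ≤ i ≤ k′ if job k+1 was executed, and for k < i ≤ k′ otherwise. None are needed if the new queue is empty. By P1 and P2, all these indices satisfy r(x′,i) < αₖ.

Lower the reserve to sufficiently many permissions of degree 2αₖ, and keep n of them. After creating the new signals or tickets, use the others to buy the missing wait permissions, of degrees 2r(x′,i)+1, and to produce the new reserve. ∎

Similarly, let α = r(x₀,0)+1. One initial permission of degree 2α+1 yields a pool for x₀ and any finite number of usable permissions. No larger degree is needed.

### 5.4 The invariant

**Lemma 6.** For a ghost location g₀ there are assertions Reg(R), for finite maps R on ℕ, and Tok(j,u), such that:

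- g₀↦nil ⊨ Reg(∅);
- Reg(R) ∗ Tok(j,u) entails both R(j) = u and Reg(R−j);
- Reg(R) ⇛ ∃j∉dom R. Reg(R+(j↦u)) ∗ Tok(j,u).

*Proof.* Reg(R) owns a list with links gᵢ↦(gᵢ₊₁,uᵢ) for i < n, and a fully owned end gₙ↦nil. It requires dom R ⊆ [0,n) and uᵢ = R(i) on dom R. It owns a positive fraction of each link, and more than half of link i if i ∉ dom R.

Tok(j,u) owns half of link j, with datum u, and positive fractions of the earlier links starting at g₀.

Fractions of one cell agree on its value, so both assertions describe the same list. Hence j < n and u = uⱼ. Also j ∈ dom R, since amounts cannot exceed 1. Absorbing the token gives Reg(R−j).

To insert, allocate a new end, overwrite the old end, and split off half of the new link and sufficiently small fractions of the earlier ones. ∎

Let J assert, for some node x = (h,q):

- all cells of h;
- sig(s,false) for each job of q, where s is a signal for an ordinary job and a ticket for ℓ for a request for ℓ;
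- Reg(R), where R has one entry (job, s) for each job;
- a pool for x.

Suppose d is tame with jobs(d) = d₁,…,dₚ. Let T(d) assert, for some τ, signals sᵢ and keys jᵢ,

phase(τ) ∗ obs({s₁,…,sₚ}) ∗ Tok(j₁,(d₁,s₁)) ∗ … ∗ Tok(jₚ,(dₚ,sₚ)),

together with cost(d) usable iteration permissions. If d is not tame, put T(d) = false.

**Lemma 7.** For every closed source command d and every context E, the triple {T(E[d])} d {T(E[r])} is derivable with invariant J.

*Proof.* Use induction on the number of command constructors in d. Substituting values does not change this number.

If d₁ → d₂ is a local step other than a fork, then T(d₁) entails T(d₂) with one usable permission to spare. If d₁ is stuck at a local redex, then T(d₁) is false. These two observations and the induction hypothesis handle expressions, Let and If. They also handle While, with invariant T(E[while c′]).

For Fork, the jobs and remaining cost of E[fork c′] split into those of E[()] and c′. Split the obligations, tokens and permissions accordingly. The permissions remain usable because phases only grow. Apply the induction hypothesis to c′ in the empty context, and use T(v) ⊨ obs(∅).

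For a primitive a other than acquire, apply Inv. By Lemma 6, the thread's token identifies its job in the node x described by J. Since c cannot crash, the heap of x supplies the precondition of a heap axiom. Every outcome v of that axiom corresponds to a transition x → x′; allocated locations are fresh by separation. Return the token and Set the job's signal, leaving no obligations. Apply Lemma 5 with n = cost(E[v]), and register the new jobs. This gives J ∗ T(E[v]).

For acquire ℓ, apply Request.

1. Treat the transition from the ordinary job to the request in the same way. It creates a ticket t. Let Aₜ consist of the thread's phase chunk and the request's token.
2. In J ∗ Aₜ, the token shows that the request is in the queue, so ℓ is free or held. If it is held, F1 gives Live. If it is free, separate out ℓ↦free and sig(t,false), and let Cₜ be the disjunction of the possible remainders.
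3. Execute the request's transition. Return the token, apply Lemma 5, and register the new jobs. This gives J ∗ T(E[()]). ∎

**Proof of Theorem 1, "if".** In the initial view shift, allocate g₀, create and register signals for jobs(c), and produce a pool for x₀ and cost(c) further permissions. This gives ∃g₀. J ∗ T(c). Apply Lemma 7 in the empty context. ∎

## 6. Ordinal strength

Identify levels and degrees with their ordinal ranks. This keeps every move legal. Let N be as in Lemma 2. All totals of weights below are natural (Hessenberg) sums.

### Proof of Theorem 2(a), general bound

Fix a state, an ordinal λ ≤ Λ and a live thread θ. A permission is *visible* if its phase is comparable with θ's. A wait permission is

- *dormant* if its signal does not exist yet;
- *active* if its signal is unset and has level below λ;
- *dead* otherwise.

Invisible and dead permissions have weight 0. A visible permission of degree γ otherwise has this weight:

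| Permission | Weight |
|---|---|
| iteration | ω^γ·3 |
| dormant wait | ω^(γ+1)·2 |
| active wait | ω^(γ+1) |

Every wait permission was bought with a higher degree. So the total weight in Σ is below ω^D.

If there is a visible active wait permission, let δ be the largest degree of one, and call a permission *large* if its weight is at least ω^(δ+1). Otherwise call every permission of positive weight large. The others are *small*. Let X be the total weight of the large permissions.

By recursion on λ define

M_λ(θ) = ω^(Dλ)·X + Y.

Here Y is the maximum of M_level(s)(holder of s) over the signals s of the large active wait permissions, or 0 if there are none. Inductively Y < ω^(Dλ), so M_λ(θ) < ω^(D(λ+1)).

**Claim.** Suppose a lineage stays live for N rounds and, if λ < Λ, holds a signal of level λ throughout. Then M_λ decreases along it over these rounds.

*Proof.* Use induction on λ. Say that an event, meaning a move or step, *hits* a permission if it consumes it or changes its weight. Inspection of the rules gives:

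- A hit permission of positive weight is replaced by finitely many of smaller total weight.
- A Wait by the lineage uses a visible active wait permission, so it creates a small permission.
- A Wait by another thread creates an invisible permission.
- Permissions of weight 0 keep that weight and produce only permissions of weight 0.

Suppose an event hits a large permission. The large permissions and their replacements then total less than X. If δ exists, the small ones total less than ω^(δ+1), while every exponent in the Cantor normal form of X is at least δ+1. If δ does not exist, the small ones weigh nothing. In both cases:

(†) The entire new total weight is less than the old X.

If an event hits no large permission, then δ, the set of large permissions and X are unchanged. So X never increases, and any hit on a large permission proves the claim.

Suppose there is no such hit. The lineage takes at least N steps, so it burns a visible permission, which must be small. Hence large active wait permissions exist. Their signals remain unset throughout, and each is carried by a lineage. By the induction hypothesis, every term in the maximum defining Y decreases. So Y decreases. ∎

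Let M be the maximum of M_Λ(θ)+1 over live threads, or 0 if there are none. By Lemma 1, every continuation of a run is annotated, and by the claim M decreases over any N rounds. Induction on M shows that the current configuration has rank below N·(M+1). This is below ω^(D(Λ+1)).

### Proof of Theorem 2(a), one level

Define the weights and X as above with λ = 1, but regard every permission as visible. For each signal s of a large active wait permission, take the total weight of the small iteration permissions whose phases are comparable with that of s's holder. Let Y′ be the maximum of these totals, or 0 if there are none.

Put M = X+Y′. This is at most the total weight, so M < ω^D.

Every Wait creates a small permission, and (†) still holds. So an event that hits a large permission decreases M.

Any other event leaves X unchanged and does not increase Y′. Indeed, with one level the holder of a signal cannot Wait, and permissions earned by other threads have phases incomparable with the holder's.

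Suppose N rounds pass without a hit on a large permission. Some small permission is burned, so large active wait permissions exist. The lineage carrying each of their signals burns a permission counted in its total. Thus Y′ decreases.

So M decreases over any N rounds. As before, ρ(c) < ω^D. ∎

### Proof of Theorem 2(b)

There are no requests, so k(x) = 0 always. Write r(x) for r(x,0), and ρ(x) for the rank of the configuration that x represents.

We have r(x) < ω·(ρ(x)+1), by induction on ρ(x). This is clear for an empty queue. If x has n ≥ 1 jobs, any n successive ▷-links execute them all and so form a round. Their endpoint y satisfies r(y) < ω·ρ(x). Hence r(x) < ω·ρ(x)+n.

Since ρ(x₀) ≤ ρ(c), it follows that r(x₀) < ω^(1+D).

We now use cheaper pools. If α = ω^γ₁+…+ω^γₚ in Cantor normal form, let [α] consist of iteration permissions of phase ε and degrees 2+γ₁,…,2+γₚ. If β ≤ α, lowering and discarding turn [α] into [β]: lower the permission at the first place where the normal forms differ.

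A pool for a node x with nonempty queue is now [α] for some α with r(x) ≤ α < ω^(1+D), plus a wait permission of degree 0 for the first job.

Lemma 5 still holds. If the first job is not executed, Wait for it n times. Otherwise β = r(x′) < α, and we obtain [β+1], which is [β] with one extra permission of degree 2. Lower the extra permission to two of degree 1. One buys the new wait permission, and the other is lowered to n permissions.

Start with [r(x₀)+1]. All degrees are below 3+D, and the rest of §5 is unchanged. ∎

**Remark.** Arbitrarily large countable ranks occur, by a classical construction (compare [15]). A thread obtains an arbitrary positive integer by counting until a forked thread sets a flag. Suppose the operations on values include a well-order ≺ of the positive integers. A program that keeps drawing integers while they descend in ≺ is correct. Each draw can be scheduled as a round, so its rank is at least the ≺-rank of its starting number. By Theorem 2(a), no fixed countable orders of levels and degrees suffice for all such programs.

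## 7. The unextended logic

A *monitor program* allocates some cells and one mutex m, and then runs a command whose primitives occur only in critical sections

    acquire m; let r := b in (release m; e)

where b contains no loop, fork or mutex operation. Loops and forks outside critical sections are unrestricted.

A crash-free monitor program cannot deadlock. In its infinite strongly fair runs m is free infinitely often, so these runs are impartial. For crash-free monitor programs, the first part of Theorem 3 is therefore exactly the converse of the theorem of [1].

**Proof of Theorem 3, completeness.** Repeat §5 with each critical section as one ordinary job, leaving m out of the heap of a node. There are no requests. Use ℕ as the levels, give m level 0, and give signals positive levels.

After the initial allocations, establish J and make it the lock invariant using Init. Choose the initial degree large enough for all of the countably many allocation results. Add a positive fraction of mutex(m,J) to T(d), and split it at forks.

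Only the base case of Lemma 7 changes. Acquire is permitted because the thread's signal has positive level, and it supplies J. Execute b using Val, Let, If and the heap axioms. This is possible because b is loop-free and does not crash.

Return the old token and Set the old signal. Create and register the new signals, at levels above all those in the queue. Carry out the remaining moves of Lemma 5 in the view shift of Release. There the mutex obligation is gone, and the signal of each surviving job lies below all the thread's obligations, so Wait is permitted. This re-establishes J. Only rules of GS were used. ∎

**Proof of Theorem 3, incompleteness.** Allocate cells x and y containing 0, and mutexes m and n. Then run

    fork w; fork w;
    while (acquire m; let r := [x] in (release m; r = 0))

where the worker w is

    acquire n; let r := [y] in
      ([y] := 1; release n;
       if r = 0 then (acquire m; [x] := 1; release m))

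This program is correct. The first worker to acquire n eventually sets x, and the main thread then stops.

Suppose GS proves it. Annotate the infinite run in which only the main thread takes steps. By Lemma 3, the main thread waits infinitely often for some signal s.

Choose such a Wait after both forks and after the last Init move of this run. The main thread owns sig(s,false) at that moment. It does not hold the obligation for s, so one of the workers, θ, does. Stop after the step that this Wait accompanies. The chunk sig(s,false) is then in the main thread's heap or in H_m.

Now let the other worker run until it has released n. Then run θ alone. It reads y = 1 and finishes without acquiring m.

In a GS annotation, a thread receives existing chunks only when it is created or when it acquires a mutex. So θ never owns sig(s,false) and cannot Set s. It does not fork either. It therefore finishes with an obligation, contradicting S4. ∎

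Adding Inv alone would not give Theorem 1. Without Request, every acquire creates a release obligation, so even the correct program `let m := new_mutex in acquire m` would be unprovable.
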